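\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{defn}{Definition}[section]

\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\rk}{rk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\Er}{\mathsf{E}}

\title{A Short Proof of the Local Equivalence of the\\ Interleaving and Matching Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fibered bar code does not determine a multiparameter persistence module, but Vipond showed that it does so locally: near a finitely presented module $M$, the interleaving distance $d_I(M,N)$ is at most $34$ times the matching distance $d_0(M,N)$. We give a short proof of this theorem by counting dimensions. The proof never examines a presentation or resolution of $N$. It shows that $M$ is recovered from $N$ by taking the image of one translation map and then reindexing. It applies on a larger neighbourhood, and it replaces $34$ by $3$, which is the optimal constant for two or more parameters.
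\end{abstract}

\section{Introduction}

Two distances are widely used to compare multiparameter persistence modules. The interleaving distance $d_I$ separates non-isomorphic finitely presented modules \cite{Les15}, but computing it is \textsf{NP}-hard \cite{BBK20}. The matching distance $d_0$ \cite{CDF13} compares the bar codes of the restrictions of two modules to lines. It is more tractable and satisfies $d_0\le d_I$ \cite{Lan18}, but it can vanish on non-isomorphic modules.

Vipond proved that this loss of information does not occur near a fixed module. Let $M$ and $N$ be finitely presented, and let $c_M$ be the smallest gap in the grid spanned by the Betti numbers of $M$. His theorem \cite[Theorem~4.1]{Vip20a} says that for every $\kappa\in[0,\frac1{34})$,
\begin{equation}\label{eq:Vipond}
0<d_I(M,N)<\frac{c_M}{2(34\kappa+1)}\quad\Longrightarrow\quad d_0(M,N)>\kappa\, d_I(M,N).
\end{equation}
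(Positivity of $d_I$, which the strict conclusion requires, is implicit there.) His proof follows the generators, relations and second syzygies of $N$ through four successive modifications. It locates them by means of the bars they create or kill on specially chosen lines, and cancels those which do not reach the grid of $M$.

\subsubsection*{Our contributions}

We give an elementary proof of a stronger statement (Theorem~\ref{thm:local}):
\[
d_I(M,N)+d_0(M,N)<\frac{c_M}{2}\quad\Longrightarrow\quad d_I(M,N)\le 3\,d_0(M,N).
\]
This implies \eqref{eq:Vipond} for every field and every number of parameters. It also gives $\frac13 d_I(M,N)\le d_0(M,N)\le d_I(M,N)$ on the open ball of radius $3c_M/8$ about $M$ (Corollary~\ref{cor:kappa}), where \cite{Vip20a} has constant $\frac1{34}$ and radius $c_M/4$. Neither the factor $3$ nor the threshold $c_M/2$ can be improved (Examples~\ref{ex:three} and~\ref{ex:half}).

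The simplification comes from replacing the analysis of Betti numbers by one observation. If $\delta>d_0(M,N)$, then the image of the $2\delta$-translation of $N$ is constant on each cell of the grid of $M$, outside a margin of width $2\delta$. The reason is that a linear map of rank at least $m$ between spaces of dimension at most $m$ is invertible. The proof of Theorem~\ref{thm:local} uses no outside result beyond the existence of one-parameter bar codes, which is needed to define $d_0$.

\subsubsection*{Related work}

The closest work is \cite{Vip20a}; see also \cite[Chapter~3]{Vip21}. We know of no other proof of the general theorem. We keep its overall plan, which goes back to Carri\`ere and Oudot's work on Reeb graphs \cite{CO17}: move $N$ by a multiple of $d_0$ and recognise the result as $M$. Our recognition step, Lemma~\ref{lem:grid}, is a variant of the argument in \cite[Section~6]{Les15} that a sufficiently small interleaving yields an isomorphism.

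The image construction is the smoothing of \cite{CdSGO16} and the erosion of \cite{Bje23}. Up to a shift it is also the simplification functor of \cite{Vip20a}. Determining the dimension of such an image by bounding it from both sides is the idea behind the homology inference theorem of \cite{CEH07}. The rank inequalities we use are those defining Patel's erosion distance \cite{Pat18}, taken along diagonal lines.

Related comparisons are known for special classes of modules. Ayhan and Needham \cite{AN25} compare the erosion and bottleneck distances locally in one parameter. Majhi, Mitra and Virk \cite[Proposition~7.2]{MMV26} prove $d_I\le3d_0$ for two-parameter modules with one generator.

\subsection*{Outline of Content}

Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:functors} describes the two operations applied to $N$. Section~\ref{sec:local} contains the proof of the theorem and the examples of sharpness. Sections~\ref{sec:intrinsic} and~\ref{sec:landscapes} record consequences for intrinsic metrics and persistence landscapes.

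\section{Preliminaries}\label{sec:prelim}

\subsection{Multiparameter Persistence Modules}

\subsubsection*{Notation}

Fix a field and an integer $n\ge1$. We order $\R^n$ coordinate-wise and write $a\vee b$ for the coordinate-wise maximum. For $a\in\R^n$ and $t\in\R$ we abbreviate $a+(t,\dots,t)$ to $a+t$.

\begin{defn}[Persistence Module]
A \emph{module} is a functor $M$ from the poset $\R^n$ to finite dimensional vector spaces. We write $\rk_M(a,b)$ for the rank of the internal map $M(a\le b)$. We call $M$ \emph{constant on} $C\subset\R^n$ if $M(a\le b)$ is an isomorphism for all $a\le b$ in $C$.

A module is \emph{finitely presented} if it is given by finitely many generators and relations, each with a grade in $\R^n$. Then $M(a)$ is the vector space on the generators of grade $\le a$, modulo the relations of grade $\le a$.
\end{defn}

\begin{defn}[Interleaving Distance]
For $\varepsilon\ge0$, an \emph{$\varepsilon$-interleaving} of $M$ and $N$ consists of maps $f_a:M(a)\to N(a+\varepsilon)$ and $g_a:N(a)\to M(a+\varepsilon)$, natural in $a$, such that
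\[
g_{a+\varepsilon}f_a=M(a\le a+2\varepsilon),\qquad f_{a+\varepsilon}g_a=N(a\le a+2\varepsilon).
\]
The \emph{interleaving distance} $d_I(M,N)$ is the infimum of the $\varepsilon$ for which one exists.
\end{defn}

Interleavings can be composed with each other and with internal maps. Hence $d_I$ satisfies the triangle inequality, and an $\varepsilon$-interleaving exists for every $\varepsilon>d_I(M,N)$.

\begin{defn}[Matching Distance \cite{CDF13}]
Let $M,N$ be finitely presented, and let $L(t)=a+tv$ be a line with $\min_i v_i=1$. The one-parameter module $M\circ L$ has a \emph{bar code}: a finite multiset of intervals $[b,d)$, with $d\le\infty$, of which exactly $\rk_M(L(s),L(t))$ contain $[s,t]$ whenever $s\le t$.

The \emph{bottleneck distance} $d_B$ between two bar codes is the infimum of the $\delta$ admitting a partial matching in which matched endpoints differ by less than $\delta$ and unmatched bars have length less than $2\delta$. The \emph{matching distance} is
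\[
d_0(M,N)=\sup_L d_B(M\circ L,N\circ L).
\]
\end{defn}

The normalisation $\min_i v_i=1$ absorbs the usual weight of a line. Our lower bounds on $d_0$ use only lines of direction $(1,\dots,1)$, which have weight $1$, and use them only through the next lemma.

\begin{lem}[Rank Inequalities]\label{lem:rank}
If $d_0(M,N)<\delta$, then for all $a\in\R^n$ and $t\ge0$,
\begin{equation}\label{eq:rank}
\rk_M(a-\delta,a+t+\delta)\le\rk_N(a,a+t),\qquad
\rk_N(a-\delta,a+t+\delta)\le\rk_M(a,a+t).
\end{equation}
\end{lem}

\begin{proof}
Take a partial matching as above on the line $s\mapsto a+s$. A bar of either module which contains $[-\delta,t+\delta]$ is too long to be unmatched, and its partner contains $[0,t]$. Distinct bars have distinct partners.
\end{proof}

\subsection{Grids}

\begin{defn}[Grids and Cells]
For $0<c<\infty$, a \emph{$c$-grid} is a product $G=G_1\times\dots\times G_n$, where each $G_i\subset\R$ is unbounded above and below and its distinct points are at least $c$ apart. Let $\floor{a}$ be the largest point of $G$ which is $\le a$. The map $a\mapsto\floor a$ is order preserving, and its fibres are the \emph{cells} of $G$. They are the boxes $\prod_i[p_i,q_i)$ with $p_i<q_i$ consecutive in $G_i$.
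\end{defn}

\begin{defn}[Controlling Constant \cite{Vip20a}]
The \emph{controlling constant} $c_M$ of a finitely presented module is the least non-zero value of $|a_i-b_i|$, where $1\le i\le n$ and $a,b$ are grades of basis elements in a minimal free resolution of $M$. If there is no such value, then $c_M=\infty$.
\end{defn}

All that we need about these grades is that they include the grades of a finite presentation of $M$.

\begin{lem}[$M$ is Constant on Cells]\label{lem:cells}
For every finite $c$ with $0<c\le c_M$, there is a $c$-grid on each of whose cells $M$ is constant.
\end{lem}

\begin{proof}
To form $G_i$, take the $i$-th coordinates of the grades above and continue them in both directions in steps of $c$. (If $M=0$, take $G_i=c\mathbb Z$.) A grade in the presentation is $\le a$ if and only if it is $\le\floor a$, so the same generators and relations are present throughout each cell.
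\end{proof}

\section{Erosion and Reindexing Functors}\label{sec:functors}

We shall apply two standard operations to $N$, once each. Here we bound how far they move a module.

\begin{defn}[Erosion Functor]
For $\delta\ge0$, the \emph{$\delta$-erosion} of $N$ is the module
\[
\Er_\delta N(a)=\Ima\big(N(a-\delta)\to N(a+\delta)\big),
\]
with internal maps restricted from those of $N$. Thus $\rk_{\Er_\delta N}(a,b)=\rk_N(a-\delta,b+\delta)$ for $a\le b$.
\end{defn}

\begin{prop}[Cost of Erosion]\label{prop:erosion}
For every module $N$ we have $d_I(\Er_\delta N,N)\le\delta$.
\end{prop}

\begin{proof}
Take the surjections $N(a)\to\Er_\delta N(a+\delta)$ induced by $N(a\le a+2\delta)$, and the inclusions $\Er_\delta N(a)\subset N(a+\delta)$. They are natural in $a$, and both composites are internal maps.
\end{proof}

\begin{prop}[Cost of Reindexing]\label{prop:reindex}
Let $\rho:\R^n\to\R^n$ be order preserving, with $a-s\le\rho(a)\le a+s$ for all $a$. For every module $E$ we have $d_I(E\circ\rho,E)\le s$.
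\end{prop}

\begin{proof}
The internal maps $E(\rho(a))\to E(a+s)$ and $E(a)\to E(\rho(a+s))$ form an $s$-interleaving, because every diagram of internal maps of $E$ commutes.
\end{proof}

\section{Local Equivalence}\label{sec:local}

\begin{thm}[Local Equivalence]\label{thm:local}
Let $M$ and $N$ be finitely presented modules. If $d_I(M,N)+d_0(M,N)<c_M/2$, then
\[
d_I(M,N)\le3\,d_0(M,N).
\]
\end{thm}

We shall show that an erosion of $N$ is constant on the central part of each cell, and agrees with $M$ at one point there. Reindexing then stretches each central part over its whole cell and produces $M$. The erosion costs $\delta$ and the reindexing costs $2\delta$.

For the next two lemmas, fix $\delta>d_0(M,N)$ and a $c$-grid $G$ on whose cells $M$ is constant, and put $E=\Er_\delta N$. Since $\rk_E(a,a+t)=\rk_N(a-\delta,a+t+\delta)$, Lemma~\ref{lem:rank} gives, for all $a$ and all $t\ge0$,
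\begin{align}
\dim E(a)&\le\dim M(a),\label{eq:upper}\\
\rk_E(a,a+t)&\ge\rk_M(a-2\delta,a+t+2\delta).\label{eq:lower}
\end{align}
Define the \emph{core} of the cell $\prod_i[p_i,q_i)$ to be the box $\prod_i[p_i+2\delta,\,q_i-2\delta)$.

\begin{lem}[$E$ is Constant on Cores]\label{lem:core}
If $a\le b$ lie in the core of one cell, then $E(a\le b)$ is an isomorphism.
\end{lem}

\begin{proof}
Let $m$ be the dimension of $M$ on this cell. As the core is half-open, there is $t>0$ with $b+t$ in the core. Cut the segment from $a$ to $b$ into finitely many steps $x\le y$, each so short that $y\le x+t$. It suffices to treat one step.

The points $x$ and $x+t$ lie between $a$ and $b+t$, hence in the core. So $x-2\delta$ and $x+t+2\delta$ lie in the cell, and by \eqref{eq:lower} the composite
\[
E(x)\longrightarrow E(y)\longrightarrow E(x+t)
\]
has rank at least $m$. The first arrow therefore has rank at least $m$. By \eqref{eq:upper} its source and target have dimension at most $m$, so it is an isomorphism.
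\end{proof}

\begin{lem}[$E$ Agrees with $M$ on a Shifted Grid]\label{lem:grid}
Let $(f,g)$ be an $\eta$-interleaving of $M$ and $E$ with $\eta<c/2$. Then $f_p:M(p)\to E(p+\eta)$ is an isomorphism for every $p\in G$.
\end{lem}

\begin{proof}
The points $p$, $p+\eta$ and $p+2\eta$ lie in one cell. Hence $g_{p+\eta}f_p=M(p\le p+2\eta)$ is an isomorphism, and $f_p$ is injective. By \eqref{eq:upper} we have $\dim E(p+\eta)\le\dim M(p+\eta)=\dim M(p)$, so $f_p$ is also surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume $d_0(M,N)<d_I(M,N)$. By hypothesis, for every $\delta>d_0(M,N)$ close enough to $d_0(M,N)$ there are real numbers $\eta$ and $c\le c_M$ with
\[
2\delta<d_I(M,N)+\delta<\eta<c/2.
\]
Take a $c$-grid from Lemma~\ref{lem:cells} and put $E=\Er_\delta N$. Proposition~\ref{prop:erosion} gives $d_I(M,E)<\eta$, so there is an $\eta$-interleaving $(f,g)$ of $M$ and $E$. Define
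\[
\rho(a)=(\floor a+2\delta)\vee(a-2\delta).
\]
This map is order preserving, and $a-2\delta\le\rho(a)\le a+2\delta$.

Since $2\delta<\eta<c-2\delta$, the three points $\floor a+2\delta$, $\floor a+\eta$ and $\rho(a)$ lie in the core of the cell of $a$, and the first is $\le$ the other two. Consider the maps
\[
M(a)\longleftarrow M(\floor a)\xrightarrow{\ f_{\floor a}\ }E(\floor a+\eta)\longleftarrow E(\floor a+2\delta)\longrightarrow E(\rho(a)),
\]
where the unlabelled arrows are internal maps. The first arrow is an isomorphism because $M$ is constant on cells, the second by Lemma~\ref{lem:grid}, and the last two by Lemma~\ref{lem:core}. Each of the five terms is a functor of $a$, as $\floor{\cdot}$ and $\rho$ preserve order. Each arrow is natural in $a$, as internal maps commute with one another and with $f$. Hence $M\cong E\circ\rho$. Propositions~\ref{prop:reindex} and~\ref{prop:erosion} now give
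\[
d_I(M,N)\le d_I(E\circ\rho,E)+d_I(E,N)\le2\delta+\delta.
\]
Letting $\delta$ decrease to $d_0(M,N)$ completes the proof.
\end{proof}

\begin{cor}[Vipond's Theorem with Improved Constants]\label{cor:kappa}
Let $M,N$ be finitely presented and let $\varepsilon=d_I(M,N)$.
\begin{enumerate}
\item If $\kappa\in[0,\frac13)$ and $0<\varepsilon<\frac{c_M}{2(\kappa+1)}$, then $d_0(M,N)>\kappa\varepsilon$. In particular \eqref{eq:Vipond} holds.
\item If $\varepsilon<\frac{3c_M}{8}$, then $\frac13d_I(M,N)\le d_0(M,N)\le d_I(M,N)$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), suppose that $d_0(M,N)\le\kappa\varepsilon$. Then $d_I(M,N)+d_0(M,N)\le(1+\kappa)\varepsilon<c_M/2$, and Theorem~\ref{thm:local} gives the contradiction $\varepsilon\le3\kappa\varepsilon<\varepsilon$. The lower bound in (2) is trivial if $\varepsilon=0$, and otherwise follows from (1) as $\kappa\to\frac13$. The upper bound is the stability inequality $d_0\le d_I$ of \cite{Lan18}, which holds for all finitely presented modules.
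\end{proof}

The next two examples show that both constants in Theorem~\ref{thm:local} are optimal.

\begin{ex}[The Factor $3$ is Sharp]\label{ex:three}
Let $n\ge2$ and $0<\delta<\frac18$. Let $e_1,e_2$ be the first two standard basis vectors and put $u=e_1\vee e_2$. Let $M$ have generators $x,y$ at $e_1,e_2$ and the relation $x=y$ at $u$. Let $N$ have generators $x,y$ at $e_1+\delta,e_2+\delta$ and the relation $x=y$ at $u+3\delta$.

For a line $L$ put $\tau(p)=\min\{t:L(t)\ge p\}$. Our normalisation gives $0\le\tau(p+s)-\tau(p)\le s$ for $s\ge0$. The only bar of $M\circ L$ is $[\min_{i=1,2}\tau(e_i),\infty)$. The bars of $N\circ L$ are $[\min_{i=1,2}\tau(e_i+\delta),\infty)$ and the possibly empty bar $[\tau(u+\delta),\tau(u+3\delta))$. Hence $d_0(M,N)\le\delta$.

Sending each generator to its namesake gives a $3\delta$-interleaving. Suppose $(f,g)$ is an $s$-interleaving with $s<3\delta$. The grades force $f(x)$ to be a multiple of $x$ and $f(y)$ a multiple of $y$ (both are zero if $s<\delta$). These multiples agree in $N(u+s)$, where the relation is not yet present, so $f=0$. This contradicts $M(u\le u+2s)\ne0$. Thus $d_I(M,N)=3\delta\ge3d_0(M,N)$, and $N$ tends to $M$ as $\delta\to0$.
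\end{ex}

\begin{ex}[The Threshold $c_M/2$ is Sharp]\label{ex:half}
We adapt the usual example of incompleteness, as in \cite[Example~2.1]{Vip20a}. Let $A=[0,1)\times[1,2)$, $B=[1,2)\times[0,1)$ and $C=[1,2)^2$. Writing $\mathbb I^S$ for the interval module supported on $S$, put
\[
M=\mathbb I^{A\cup C}\oplus\mathbb I^{B\cup C},\qquad N=\mathbb I^{A\cup B\cup C}\oplus\mathbb I^{C}.
\]
Then $c_M=1$, and $d_0(M,N)=0$ because $\rk_M=\rk_N$. In both modules the maps from $a$ to $a+1$ vanish, so the zero maps form a $\frac12$-interleaving. As in Lemma~\ref{lem:grid}, any smaller interleaving would make the restrictions of $M$ and $N$ to $\mathbb Z^2$ isomorphic. They are not, since the images from $(0,1)$ and $(1,0)$ span a plane in $M(1,1)$ and a line in $N(1,1)$. So $d_I(M,N)+d_0(M,N)=c_M/2$, and the conclusion of the theorem fails.
\end{ex}

\section{Equivalence of Intrinsic Metrics}\label{sec:intrinsic}

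As in \cite[Section~5]{Vip20a}, the local inequality can be summed along paths. For a $d_I$-continuous path $\gamma$ of finitely presented modules, let $\ell(\gamma)$ be the supremum of $\sum_j d_0(\gamma(t_{j-1}),\gamma(t_j))$ over finite partitions of its domain. Let $\hat d_0(M,N)$ be the infimum of $\ell(\gamma)$ over such paths from $M$ to $N$. Vipond proves $\frac1{34}d_I\le\hat d_0\le d_I$, and the lower bound improves as follows.

\begin{cor}[Intrinsic Matching Distance]
For all finitely presented $M,N$ we have $\frac13d_I(M,N)\le\hat d_0(M,N)$.
\end{cor}

\begin{proof}
Let $\gamma$ be such a path from $M$ to $N$, defined on $[0,1]$. Let $S$ be the set of $s$ with $d_I(M,\gamma(s))\le3\ell(\gamma|_{[0,s]})$. It contains $0$; put $t=\sup S$. By continuity and Corollary~\ref{cor:kappa}, we have $d_I(\gamma(s),\gamma(t))\le3d_0(\gamma(s),\gamma(t))$ for all $s$ near $t$. Taking such an $s$ in $S$, the triangle inequality gives $t\in S$. It then gives $s\in S$ for all $s\ge t$ near $t$. Hence $t=1$ and $1\in S$.
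\end{proof}

\section{Application to Persistence Landscapes}\label{sec:landscapes}

The \emph{landscape} \cite{Vip20b} of a finitely presented module is the function
\[
\lambda_M(k,a)=\sup\{h\ge0:\rk_M(a-h,a+h)\ge k\},\qquad k\ge1,\ a\in\R^n,
\]
where $\sup\emptyset=0$. Put $d_\lambda(M,N)=\sup_{k,a}|\lambda_M(k,a)-\lambda_N(k,a)|$. The landscape is shown to be locally complete in \cite{Vip21}. Our proof gives this with the same constants as for $d_0$.

\begin{cor}[Local Equivalence for Landscapes]
Theorem~\ref{thm:local} holds with $d_\lambda$ in place of $d_0$.
\end{cor}

\begin{proof}
The proof used $d_0$ only through Lemma~\ref{lem:rank}, so it suffices to derive \eqref{eq:rank} from $d_\lambda(M,N)<\delta$. If $\rk_M(a-\delta,a+t+\delta)\ge k\ge1$, then $\lambda_M(k,a+\frac t2)\ge\frac t2+\delta$. Hence $\lambda_N(k,a+\frac t2)>\frac t2$, and so $\rk_N(a,a+t)\ge k$. The other inequality is symmetric.
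\end{proof}

\end{document}
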